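# Two particles determine the spectral gap of the symmetric inclusion process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, on every finite weighted graph and for all positive site weights, the symmetric inclusion process with $k\ge2$ particles has the same spectral gap as the process with two particles. This settles a conjecture of Kim and Sau. Equivalently, the gap of the Brownian energy process is attained in degree at most two, a question left open by Caputo, Quattropani and Sau. As applications, we lower the known threshold for the one-particle gap identity from $1$ to $1/2$, prove that identity for all Gaudin conductances, and find the order of the gap on discrete tori uniformly in the size and the diffusivity.

## 1. Introduction

Let $V$ be a set of $n\ge2$ sites. Fix conductances $c_{xy}=c_{yx}\ge0$ that define a connected graph, with $c_{xx}=0$, and site weights $\alpha_x>0$. Put
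$$a=\sum_x\alpha_x,\qquad p_x=\alpha_x/a,\qquad \alpha_{\min}=\min_x\alpha_x .$$
Let $\Xi_k=\{\eta\in\mathbb N_0^V:\sum_x\eta_x=k\}$, and let $e_x$ be the unit vectors. The *symmetric inclusion process* with $k$ particles has generator
$$L_kf(\eta)=\sum_{x,y}c_{xy}\,\eta_x(\alpha_y+\eta_y)\,[f(\eta-e_x+e_y)-f(\eta)].$$
It is reversible for the multivariate Hahn distribution
$$\mu_k(\eta)=\frac{w(\eta)}{Z_k},\qquad w(\eta)=\prod_x\frac{(\alpha_x)_{\eta_x}}{\eta_x!},\qquad Z_k=\frac{(a)_k}{k!},$$
where $(a)_k$ is the rising factorial. Let $\mathrm{gap}_k$ be the least positive eigenvalue of $-L_k$. The one-particle operator $A=-L_1$ is self-adjoint on $L^2(p)$. We write $\gamma_1\le\dots\le\gamma_{n-1}$ for its positive eigenvalues, so $\mathrm{gap}_1=\gamma_1$.

The *Brownian energy process* is the diffusion on the simplex $\{\theta\in[0,1]^V:\sum_x\theta_x=1\}$ with generator
$$L^D=\sum_{\{x,y\}}c_{xy}\big[\theta_x\theta_y(\partial_x-\partial_y)^2+(\alpha_x\theta_y-\alpha_y\theta_x)(\partial_x-\partial_y)\big].$$
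This operator is self-adjoint in $L^2$ of the Dirichlet$(\alpha)$ law, with the polynomials as a core.

### Previous results

Caputo, Liggett and Richthammer [CLR] proved Aldous' conjecture that one particle determines the gap of the interchange process. For the inclusion process, the following was known.

* Kim and Sau [KS1] proved $\min(1,\alpha_{\min})\,\gamma_1\le\mathrm{gap}_k\le\gamma_1$. Thus $\mathrm{gap}_k=\gamma_1$ when $\alpha_{\min}\ge1$.
* In [KS2] they showed that this identity can fail for small weights. They conjectured that $\mathrm{gap}_k=\mathrm{gap}_2$ for all graphs, all weights and all $k\ge2$ [KS2, §1.3], transposing a conjecture of Caputo for a related model. They proved that $\mathrm{gap}_k/\mathrm{gap}_2\to1$ as $\alpha\to0$ along a fixed direction.
* Caputo, Quattropani and Sau [CQS] proved the two-particle identity for the Kipnis–Marchioro–Presutti model and a broad class of stochastic exchange models. Their theorem does not cover the inclusion process or the Brownian energy process, and they record that case as open [CQS, §1.4.5].

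### New results

**Theorem 1.** *For all conductances and site weights as above,*
$$\mathrm{gap}_k=\mathrm{gap}_2\qquad\text{for every }k\ge2 .$$
*The Brownian energy process also has spectral gap $\mathrm{gap}_2$. For both processes, every eigenfunction at the gap is a polynomial of degree at most two.*

Write $\mathrm{gap}$ for this common value.

**Theorem 2.** *Let $K=\sum_{j=1}^{n-1}1/\gamma_j$. Then*
$$\min\Big\{\gamma_1,\frac{1+a}{K}\Big\}\le\mathrm{gap}\le\gamma_1. \tag{1}$$
*Moreover, $\mathrm{gap}=\gamma_1$ in each of the following cases:*

*(a) $a\ge n-2$;*

*(b) $\alpha_{\min}\ge1/2$;*

*(c) the conductances have the Gaudin form $c_{xy}=(\beta_x-\beta_y)/(t_x-t_y)$, with real $\beta_x$ and distinct real $t_x$;*

*(d) the graph is a star, with arbitrary conductances.*

Since $(1+a)/K\ge\gamma_1(1+a)/(n-1)>\alpha_{\min}\gamma_1$, the bound (1) strictly improves that of [KS1] whenever $\alpha_{\min}<1$.

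Set $s_1(N)=N^2$, $s_2(N)=N^2\log N$, and $s_d(N)=N^d$ for $d\ge3$.

**Theorem 3.** *On the torus $(\mathbb Z/N\mathbb Z)^d$, $N\ge3$, with unit nearest-neighbour conductances and $\alpha\equiv\varepsilon>0$,*
$$\mathrm{gap}\asymp\varepsilon\,\min\Big\{\frac1{N^2},\ \frac{1+\varepsilon N^d}{s_d(N)}\Big\},$$
*with constants depending only on $d$.*

For $\varepsilon\le N^{-d}$ this is the order $\varepsilon/s_d(N)$ predicted in [KS2, §2.2]. For $d\ge2$ the theorem also exhibits an intermediate regime in which the gap is quadratic in $\varepsilon$.

### Method and credit

Iliev [Il] treats the Hahn and Dirichlet operators as two-site $\mathfrak{gl}_2$ Casimir operators, which he diagonalizes on polynomials. The generator $L_k$ is a nonnegative combination of exactly these operators. The underlying symmetry is also familiar from duality theory [GKRV].

For Gaudin conductances, Iliev's Bethe ansatz gives the whole spectrum, and we use it for Theorem 2(c,d). For a general graph we reduce each edge to the two-site Hahn operator of weight zero and diagonalize that operator instead. This bounds the Dirichlet form below by the energy of independently moving clusters plus a two-cluster interaction (Section 3). We then combine the two-cluster marginals of any $k$-particle function into a single two-particle test function (Section 5). The coefficients are the electrical current of a split–merge chain that does not depend on the graph (Section 4).

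We also use the Ewens partition behind Pólya's urn [BM], the Hoeffding decomposition [Ho], and the discrete Bochner method of [BCDP].

## 2. The $\mathfrak{gl}_2$ structure

Let $E_x$ shift $\eta_x$ by one. As in [Il, §4.3], the operators
$$\mathfrak f_x=\eta_xE_x^{-1},\qquad \mathfrak e_x=-(\eta_x+\alpha_x)E_x,\qquad \mathfrak h_x=\eta_x,\qquad \mathfrak h'_x=\eta_x+\alpha_x$$
represent $\mathfrak{gl}_2$, and
$$L_k=\sum_{\{x,y\}}c_{xy}\mathcal L_{xy},\qquad \mathcal L_{xy}=-(\mathfrak e_x\mathfrak f_y+\mathfrak f_x\mathfrak e_y+\mathfrak h_x\mathfrak h'_y+\mathfrak h'_x\mathfrak h_y).$$
Each $\mathcal L_{xy}$ commutes with $\mathfrak f=\sum_x\mathfrak f_x$, which maps functions on $\Xi_{k-1}$ to functions on $\Xi_k$.

For $f$ on $\Xi_k$, put $\hat f(\theta)=\sum_\eta f(\eta)\prod_x\theta_x^{\eta_x}/\eta_x!$. The map $f\mapsto\hat f$ is a bijection onto the polynomials of degree at most $k$ on the simplex. Comparing coefficients gives the known intertwinings (see also [KS1])
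$$L^D\hat f=\widehat{L_kf},\qquad \widehat{\mathfrak f f}=\Big(\sum_x\theta_x\Big)\hat f=\hat f. \tag{2}$$
In particular $\mathfrak f$ is injective, and
$$\mathrm{gap}_k\le\mathrm{gap}_2\le\gamma_1\qquad(k\ge2). \tag{3}$$
Also, $L^D$ has an orthonormal basis of polynomial eigenfunctions, and its gap is $\inf_k\mathrm{gap}_k$.

Diagonalizing $\mathcal L_{xy}$ at $\alpha_x=\alpha_y=0$ gives the following inequality.

**Lemma 4.** *For $r\ge1$ and $G:\{0,\dots,r\}\to\mathbb R$,*
$$\sum_{i=0}^{r-1}(G(i+1)-G(i))^2\ \ge\ \frac{(G(r)-G(0))^2}{r}+\frac12\sum_{i=1}^{r-1}\frac{\big(G(i)+G(r-i)-G(0)-G(r)\big)^2}{i(r-i)} .$$
*Equality holds when $r\le2$.*

*Proof.* For $r\le2$, expand both sides. In general, let $h(i)=G(i)-\frac irG(r)-\frac{r-i}rG(0)$. Then $h(0)=h(r)=0$, and the left side equals
$$\frac{(G(r)-G(0))^2}r+\sum_i(h(i+1)-h(i))^2 .$$

On functions vanishing at $0$ and $r$, consider the weight-zero Hahn operator
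$$Th(i)=i(r-i)\,[2h(i)-h(i-1)-h(i+1)].$$
It is self-adjoint for the weights $1/(i(r-i))$, with quadratic form $\sum_i(h(i+1)-h(i))^2$. In the basis $i^{m-1}(r-i)$, $2\le m\le r$, it is triangular with diagonal entries $m(m-1)\ge2$. Therefore
$$\sum_i(h(i+1)-h(i))^2\ge2\sum_{i=1}^{r-1}\frac{h(i)^2}{i(r-i)}\ge\frac12\sum_{i=1}^{r-1}\frac{(h(i)+h(r-i))^2}{i(r-i)} .$$
Finally, $h(i)+h(r-i)=G(i)+G(r-i)-G(0)-G(r)$. ∎

## 3. A cluster inequality

Fix $k\ge2$. The Ewens measure on set partitions $\pi$ of $\{1,\dots,k\}$ is
$$\nu(\pi)=\frac{\omega(\pi)}{(a)_k},\qquad \omega(\pi)=\prod_{B\in\pi}a\,(|B|-1)!\,.$$
Give the blocks independent positions $z_B\in V$ with law $p$, and let $\mathbb E$ denote expectation over these positions. For a family $\rho$ of blocks, let $\eta^\rho=\sum_{B\in\rho}|B|e_{z_B}$.

If $\rho$ ranges over the partitions of a set of size $m$, then for any function $g$,
$$\sum_\rho\omega(\rho)\,\mathbb E\,g(\eta^\rho)=m!\sum_{\zeta\in\Xi_m}w(\zeta)g(\zeta). \tag{4}$$
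Indeed, counting permutations by cycles gives $(t)_j=\sum_\sigma\prod_{B\in\sigma}t(|B|-1)!$, where $\sigma$ ranges over the partitions of a $j$-set. So each labelled configuration with occupation numbers $\zeta$ receives total weight $\prod_x(\alpha_x)_{\zeta_x}$. There are $m!/\prod_x\zeta_x!$ such configurations.

In particular, $\eta^\pi$ has law $\mu_k$ when $\pi$ has law $\nu$. Choosing one or two blocks first and applying (4) to the remaining labels gives
$$\sum_\pi\nu(\pi)\sum_{B\in\pi}\mathbb E\,g(|B|,\eta^{\pi\setminus\{B\}})=\frac a{Z_k}\sum_{r\ge1}\frac1r\sum_{\zeta\in\Xi_{k-r}}w(\zeta)g(r,\zeta), \tag{5}$$
$$\sum_\pi\nu(\pi)\sum_{(B,C)}\mathbb E\,g(|B|,|C|,\eta^{\pi\setminus\{B,C\}})=\frac{a^2}{Z_k}\sum_{i,j\ge1}\frac1{ij}\sum_{\zeta\in\Xi_{k-i-j}}w(\zeta)g(i,j,\zeta). \tag{6}$$
In (6), $(B,C)$ ranges over ordered pairs of distinct blocks of $\pi$.

A *merger* is a pair $m=(\pi,\{B,C\})$, where $B,C$ are distinct blocks of $\pi$. Write $\nu(m)=\nu(\pi)$, and let $\pi^{BC}$ be the partition obtained by joining $B$ and $C$.

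For $f:\Xi_k\to\mathbb R$, define $F_\pi(z)=f(\eta^\pi)$ and
$$q_m(x,y)=\tfrac12\,\mathbb E[F_\pi\mid z_B=x,z_C=y]+\tfrac12\,\mathbb E[F_\pi\mid z_B=y,z_C=x].$$
We identify symmetric functions on $V^2$ with functions on $\Xi_2$, so $q_m$ is a two-particle observable. For any symmetric $q$, set
$$R(q)=\sum_{\{x,y\}}c_{xy}p_xp_y\,\big(2q(x,y)-q(x,x)-q(y,y)\big)^2 .$$
Let $A_B$ denote $A$ acting on the variable $z_B$, and let $\mathcal E_k(f)=\langle f,-L_kf\rangle_{\mu_k}$.

**Proposition 5.** *For every $f:\Xi_k\to\mathbb R$,*
$$\mathcal E_k(f)\ \ge\ \sum_\pi\nu(\pi)\sum_{B\in\pi}\mathbb E[F_\pi A_BF_\pi]+\sum_m\nu(m)R(q_m). \tag{7}$$
*Equality holds when $k=2$.*

*Proof.* By reversibility,
$$\mathcal E_k(f)=\frac1{Z_k}\sum_{\{x,y\}}c_{xy}\sum_{\xi\in\Xi_{k-1}}w(\xi)(\alpha_x+\xi_x)(\alpha_y+\xi_y)\,[f(\xi+e_x)-f(\xi+e_y)]^2. \tag{8}$$
The identity $(t+l)(t)_l/l!=t\sum_{j=0}^l(t)_j/j!$ gives
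$$w(\xi)(\alpha_x+\xi_x)(\alpha_y+\xi_y)=\alpha_x\alpha_y\sum_{i=0}^{\xi_x}\sum_{j=0}^{\xi_y}w(\xi-ie_x-je_y).$$
Substitute $\zeta=\xi-ie_x-je_y$ and $r=i+j+1$. With $G(i)=f(\zeta+ie_x+(r-i)e_y)$, we obtain
$$\mathcal E_k(f)=\frac{a^2}{Z_k}\sum_{\{x,y\}}c_{xy}p_xp_y\sum_{r=1}^k\sum_{\zeta\in\Xi_{k-r}}w(\zeta)\sum_{i=0}^{r-1}(G(i+1)-G(i))^2 .$$

Apply Lemma 4 to the innermost sum. Since
$$\langle g,Ag\rangle_p=a\sum_{\{x,y\}}c_{xy}p_xp_y(g(x)-g(y))^2,$$
formula (5) turns the first term of the lemma into the first term of (7). Formula (6) turns the second term into
$$\sum_m\nu(m)\sum_{\{x,y\}}c_{xy}p_xp_y\,\mathbb E\big[(F_\pi^{xy}+F_\pi^{yx}-F_\pi^{xx}-F_\pi^{yy})^2\big],$$
where $F_\pi^{xy}$ is $F_\pi$ with $z_B=x$ and $z_C=y$. The factor $\frac12$ is absorbed in passing from ordered to unordered pairs of blocks. By Jensen's inequality, this expression is at least $\sum_m\nu(m)R(q_m)$.

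If $k=2$, then $r\le2$ and a merger leaves no other block to average over. Both steps are then equalities. ∎

## 4. A split–merge estimate

Consider the Markov chain on partitions of $\{1,\dots,k\}$ with the following moves:

* each unordered pair of blocks merges at rate $1$;
* a block $S$ splits into a given unordered pair $\{B,C\}$ at rate $a(|B|-1)!\,(|C|-1)!/(|S|-1)!$.

This chain is irreducible and reversible for $\nu$. It is of the fragmentation–coalescence type studied in [Be, Bt], but we need no results from those papers. Let $H$ be minus its generator.

Fix a function $\Psi$ on partitions. For a merger $m=(\pi,\{B,C\})$, put $\nabla\Psi(m)=\Psi(\pi)-\Psi(\pi^{BC})$. For any function $\Phi$,
$$\langle H\Psi,\Phi\rangle_\nu=\sum_m\nu(m)\,\nabla\Psi(m)\,\nabla\Phi(m). \tag{9}$$
For a move $\tau$ available at $\pi$, with rate $\varrho(\tau)$ and result $\tau\pi$, put
$$J_\tau(\pi)=\varrho(\tau)\,[\Psi(\pi)-\Psi(\tau\pi)].$$
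Thus $H\Psi=\sum_\tau J_\tau$. A merge *uses* its two blocks, and a split *uses* its one block. For $B\in\pi$, let $J_B(\pi)$ be the sum of $J_\tau(\pi)$ over the moves that use $B$.

**Proposition 6.** *If $\Psi$ depends only on the block sizes, then*
$$\sum_m\nu(m)\nabla\Psi(m)^2\le\frac{1}{1+a}\|H\Psi\|_\nu^2,\qquad \sum_\pi\nu(\pi)\sum_{B\in\pi}J_B(\pi)^2\le\frac{2+a}{1+a}\|H\Psi\|_\nu^2 .$$

*Proof.* For $j=0,1,2$, let $X_j$ be the sum of $\nu(\pi)J_\tau(\pi)J_{\tau'}(\pi)$ over all $\pi$ and all ordered pairs of moves that use exactly $j$ common blocks. We allow $\tau=\tau'$. Two moves share two blocks only if they are the same merge. Hence
$$X_2=\sum_m\nu(m)\nabla\Psi(m)^2,\qquad \|H\Psi\|_\nu^2=X_0+X_1+X_2,\qquad \sum_\pi\nu(\pi)\sum_BJ_B(\pi)^2=X_1+2X_2 .$$
It suffices to prove
$$X_0\ge0,\qquad X_1\ge aX_2. \tag{10}$$
Indeed, these give $(1+a)X_2\le\|H\Psi\|_\nu^2$ and $X_1+2X_2\le\|H\Psi\|_\nu^2+X_2$.

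**Step 1: disjoint moves.** Moves that use disjoint sets of blocks commute and do not change each other's rates. They span a square $\pi,\tau\pi,\tau'\pi,\tau\tau'\pi$. By reversibility, the product of $\nu$ and the rates of the two moves along the square is the same at all four corners. Averaging over the corners gives
$$X_0=\frac14\sum_{\pi,\tau,\tau'}\nu(\pi)\varrho(\tau)\varrho(\tau')\,\big[\Psi(\pi)-\Psi(\tau\pi)-\Psi(\tau'\pi)+\Psi(\tau\tau'\pi)\big]^2\ge0,$$
where the sum is over disjoint moves.

**Step 2: localization.** Group the terms of $X_1$ and $X_2$ by the union $S$ of the blocks used and by the partition $\rho$ of the complement of $S$. Fix $S$ and $\rho$, and let $X_1',X_2'$ be the corresponding partial sums. We show that $X_1'\ge aX_2'$.

Let $r=|S|\ge2$ and $\kappa=r!\,\omega(\rho)/(a)_k$. For a symmetric function $g$ of $l$ block sizes, summing over the partitions $\sigma$ of $S$ into $l$ blocks gives
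$$\sum_\sigma\nu(\rho\cup\sigma)\,g=\frac{\kappa a^l}{l!}\sum_{i_1+\dots+i_l=r}\frac{g(i_1,\dots,i_l)}{i_1\cdots i_l}. \tag{11}$$
Here and below all parts are positive. In particular, $\nu(\rho\cup\{S\})=\kappa a/r$.

Subtract a constant from $\Psi$ so that $\Psi(\rho\cup\{S\})=0$. For $1\le i<r$, let $\phi_i$ be the value of $\Psi$ when $S$ is split into blocks of sizes $i$ and $r-i$. Put $\psi_i=\phi_i/(i(r-i))$. Then $\phi_i=\phi_{r-i}$ and $\psi_i=\psi_{r-i}$. By (11),
$$X_2'=\frac{\kappa a^2}2\sum_ii(r-i)\psi_i^2 .$$

The terms of $X_1'$ come from two splits, from a split and a merge, or from two merges. By reversibility and (11), the pairs of splits of $S$ contribute
$$\frac{r}{\kappa a}\Big(\frac{\kappa a^2}2\sum_i\psi_i\Big)^2=\frac{\kappa a^3}4\,r\Big(\sum_i\psi_i\Big)^2 .$$

Every other term involves exactly one partition $\sigma$ of $S$ into three blocks. Let their sizes be $i,j,l$, and put $t=\Psi(\rho\cup\sigma)$. The values of $\Psi$ at the three two-block coarsenings of $\sigma$ are $(u_1,u_2,u_3)=(\phi_i,\phi_j,\phi_l)$. By reversibility, the terms involving $\sigma$ sum to $\nu(\rho\cup\sigma)$ times
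$$2\sum_su_s(u_s-t)+\sum_{s\ne s'}(t-u_s)(t-u_{s'}).$$
The first sum comes from a merge and a split at a coarsening of $\sigma$, in either order. The second comes from two different merges at $\sigma$. This expression equals
$$6\Big(t-\frac{u_1+u_2+u_3}2\Big)^2+\frac12\sum_su_s^2-\sum_{s<s'}u_su_{s'} .$$
Discard the first square and apply (11). We get $X_1'-aX_2'\ge\kappa a^3\Delta/4$, where
$$\Delta=r\Big(\sum_i\psi_i\Big)^2+\sum_{i+j+l=r}\frac{\phi_i^2-2\phi_i\phi_j}{ijl}-2\sum_ii(r-i)\psi_i^2 .$$

**Step 3: a sum of squares.** We claim that
$$\Delta=\sum_{1\le i<i'\le r-1}\frac{i(r-i')}{i'-i}\,(\psi_i-\psi_{i'})^2. \tag{12}$$
In the term $\phi_i\phi_j$ of $\Delta$, replace $\phi_j$ by $\phi_{i'}$, where $i'=r-j>i$. The coefficient of $\psi_i\psi_{i'}$ in $\Delta$ is then
$$2r-\frac{2(r-i)i'}{i'-i}=-\frac{2i(r-i')}{i'-i},$$
which agrees with (12).

For the diagonal terms, write $j=r-i$ and $\mathsf H_i=\sum_{l=1}^i1/l$. The coefficient of $\psi_i^2$ in $\Delta$ is $r+2ij\,\mathsf H_{j-1}-2ij$. Since $\psi_i=\psi_j$, we may average it with the coefficient of $\psi_j^2$. The result is
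$$r+ij(\mathsf H_{i-1}+\mathsf H_{j-1}-2)=ij(\mathsf H_i+\mathsf H_j-2).$$
The coefficient of $\psi_i^2$ on the right of (12) is
$$i\sum_{l=1}^{j}\frac{j-l}l+j\sum_{l=1}^{i}\frac{i-l}l=ij(\mathsf H_i+\mathsf H_j-2).$$
This proves (12), and hence (10). ∎

## 5. Proof of Theorem 1

Let $0<\lambda\le\gamma_1$. Call a function on $V$ or $V^2$ *centred* if it has $p$-mean zero in each variable. On centred functions, the quadratic forms
$$Q_1(u)=\langle u,(A-\lambda)u\rangle_p,\qquad Q_2(W)=\langle W,(A\otimes1+1\otimes A-\lambda)W\rangle_{p\otimes p}$$
are nonnegative.

### The two-particle inequality

A symmetric function $q$ has unique decompositions
$$q(x,y)=\bar q+u(x)+u(y)+W(x,y),\qquad q(x,x)=\tilde q+v(x),$$
with $\bar q,\tilde q$ constant and $u,v,W$ centred. Define
$$\delta(q)=\bar q-\tilde q,\qquad b(q)=2u-v,\qquad \mathcal S(q)=Q_2(W)+R(q).$$
The maps $\delta$ and $b$ are linear, and $\mathcal S$ is a nonnegative quadratic form.

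For $k=2$, the two partitions have probabilities $a/(1+a)$ and $1/(1+a)$. Therefore
$$\mathrm{Var}_{\mu_2}(q)=\frac a{1+a}\big(2\|u\|^2+\|W\|^2\big)+\frac{\|v\|^2}{1+a}+\frac{a\,\delta(q)^2}{(1+a)^2}. \tag{13}$$
The equality case of Proposition 5 now gives
$$\frac{1+a}a\big[\mathcal E_2(q)-\lambda\mathrm{Var}_{\mu_2}(q)\big]=2Q_1(u)+\frac{Q_1(v)}a+\mathcal S(q)-\frac{\lambda\,\delta(q)^2}{1+a}. \tag{14}$$

For the rest of this section take $\lambda=\mathrm{gap}_2$, which is allowed by (3). Then (14) is nonnegative for every $q$.

Adding $g(x)+g(y)$ to $q$, with $g$ centred, replaces $(u,v)$ by $(u+g,v+2g)$. It leaves $\delta$, $b$ and $\mathcal S$ unchanged. Choose $g=-(au+v)/(2+a)$. The new pair is $\big(b/(2+a),\,-ab/(2+a)\big)$, so
$$\mathcal S(q)+\frac{Q_1(b(q))}{2+a}\ \ge\ \frac{\lambda\,\delta(q)^2}{1+a}\qquad\text{for every symmetric }q. \tag{15}$$

### Decomposing a $k$-particle function

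Let $f:\Xi_k\to\mathbb R$ have $\mu_k$-mean zero. For each $\pi$, take the Hoeffding decomposition
$$F_\pi=\Phi(\pi)+\sum_{B}U_{\pi,B}(z_B)+\sum_{\{B,C\}}W_{\pi,B,C}(z_B,z_C)+F_\pi^{\ge3}.$$
This is the orthogonal decomposition obtained by splitting each factor $L^2(p)$ into constants and centred functions. The last term collects the components that involve at least three blocks. The operator $\sum_BA_B$ preserves each summand space and is at least $3\gamma_1$ on the last one.

The function $\Phi(\pi)=\mathbb EF_\pi$ depends only on the block sizes. By (4), it has $\nu$-mean zero, and $\|f\|_{\mu_k}^2=\sum_\pi\nu(\pi)\mathbb E[F_\pi^2]$.

Let $m=(\pi,\{B,C\})$ be a merger. Two blocks placed at the same site give the same configuration as their union placed there. Hence
$$q_m(x,x)=\Phi(\pi^{BC})+U_{\pi^{BC},B\cup C}(x).$$
It follows that
$$\delta(q_m)=\nabla\Phi(m),\qquad b(q_m)=U_{\pi,B}+U_{\pi,C}-U_{\pi^{BC},B\cup C}. \tag{16}$$
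The $W$-component of $q_m$ is the symmetrization of $W_{\pi,B,C}$. Symmetrization does not increase $Q_2$, because $Q_2$ is convex and invariant under exchange of the variables.

Proposition 5 therefore yields
$$\mathcal E_k(f)-\lambda\|f\|_{\mu_k}^2\ \ge\ \Gamma_1+\Gamma_2-\lambda\|\Phi\|_\nu^2+(3\gamma_1-\lambda)\sum_\pi\nu(\pi)\,\mathbb E\big[(F_\pi^{\ge3})^2\big], \tag{17}$$
where
$$\Gamma_1=\sum_\pi\nu(\pi)\sum_BQ_1(U_{\pi,B})\ge0,\qquad\Gamma_2=\sum_m\nu(m)\,\mathcal S(q_m)\ge0 .$$
It remains to prove
$$\Gamma_1+\Gamma_2\ge\lambda\|\Phi\|_\nu^2. \tag{18}$$

### The test function

We may assume $\Phi\ne0$. Let $\Psi$ be the unique mean-zero solution of $H\Psi=\Phi$. Since $H$ commutes with permutations of the labels, $\Psi$ depends only on the block sizes. Define the two-particle function
$$q=\sum_m\nu(m)\,\nabla\Psi(m)\,q_m .$$
By (9) and (16),
$$\delta(q)=\langle H\Psi,\Phi\rangle_\nu=\|\Phi\|_\nu^2 .$$
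The Cauchy–Schwarz inequality for the seminorm $\mathcal S^{1/2}$, together with Proposition 6, gives
$$\mathcal S(q)\le\Big(\sum_m\nu(m)\nabla\Psi(m)^2\Big)\Gamma_2\le\frac{\|\Phi\|_\nu^2}{1+a}\,\Gamma_2 .$$

Next, collect the coefficient of each $U_{\pi,B}$ in $b(q)$ using (16). For a merger $m=(\pi,\{B,C\})$, the corresponding merge $\tau$ satisfies $\nu(\pi)J_\tau(\pi)=\nu(m)\nabla\Psi(m)$. The reverse split $\tau'$ satisfies $\nu(\pi^{BC})J_{\tau'}(\pi^{BC})=-\nu(m)\nabla\Psi(m)$. Hence
$$b(q)=\sum_\pi\nu(\pi)\sum_{B\in\pi}J_B(\pi)\,U_{\pi,B}.$$
Cauchy–Schwarz and the second bound of Proposition 6 give
$$Q_1(b(q))\le\frac{2+a}{1+a}\,\|\Phi\|_\nu^2\,\Gamma_1 .$$

Substituting these three facts into (15), we find
$$\frac{\|\Phi\|_\nu^2}{1+a}\,(\Gamma_2+\Gamma_1)\ \ge\ \frac{\lambda\,\|\Phi\|_\nu^4}{1+a}.$$
This is (18). By (17), $\mathrm{gap}_k\ge\lambda=\mathrm{gap}_2$, and (3) gives equality.

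### The eigenfunctions

Suppose $-L_kf=\lambda f$. Since $3\gamma_1>\lambda$, (17) and (18) force $F_\pi^{\ge3}=0$ for every $\pi$. Take $\pi$ to be the partition into singletons. Then $F_\pi$ is a symmetric function on $V^k$ with no components of order three or more. So $F_\pi(z)=\sum_{i<j}q(z_i,z_j)$ for some symmetric $q$. Equivalently,
$$f(\eta)=\sum_{\xi\in\Xi_2}q(\xi)\prod_x\binom{\eta_x}{\xi_x}=\frac{(\mathfrak f^{k-2}q)(\eta)}{(k-2)!}.$$
Thus $f$ has degree at most two, and by (2) so does $\hat f$. The assertions about the Brownian energy process follow, since $L^D$ has an orthonormal basis of polynomial eigenfunctions. ∎

## 6. Proof of Theorem 2

By Theorem 1 and (3), it suffices to bound $\mathrm{gap}_2$ from below.

### The bound (1) and case (a)

Use (14) with $\lambda=\min\{\gamma_1,(1+a)/K\}$. Expand $W=\sum_{i,j=1}^{n-1}W_{ij}\,\chi_i\otimes\chi_j$, where the $\chi_j$ are orthonormal and $A\chi_j=\gamma_j\chi_j$. Then
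$$\delta(q)=-\sum_xp_xW(x,x)=-\sum_jW_{jj}.$$
Since $2\gamma_j-\lambda\ge\gamma_j$,
$$Q_2(W)\ge\sum_j\gamma_jW_{jj}^2\ge\frac{\delta(q)^2}K\ge\frac{\lambda\,\delta(q)^2}{1+a}.$$
So (14) is nonnegative, which proves (1). Case (a) follows from $K\le(n-1)/\gamma_1$.

### Case (b)

Rescale the conductances so that $\gamma_1=1$. For site weights $\alpha'$, put
$$\mathcal D_{\alpha'}(g)=\sum_{\{x,z\}}c_{xz}\alpha'_x\alpha'_z(g_x-g_z)^2,\qquad \mathcal N_{\alpha'}(g)=\min_{t\in\mathbb R}\sum_x\alpha'_x(g_x-t)^2 .$$
Following [KS1], we condition on the position of one particle.

On the image of $\mathfrak f$, the operator $-L_2$ has the one-particle spectrum. If $q$ is orthogonal to this image, then $\sum_x(\alpha_x+1_{x=y})q(x,y)=0$ for every $y$. For such $q$, this relation and (8) give
$$a(a+1)\|q\|_{\mu_2}^2=\sum_y\alpha_y\,\mathcal N_{\alpha+e_y}(q(\cdot,y)),\qquad a(a+1)\,\mathcal E_2(q)=2\sum_y\alpha_y\,\mathcal D_{\alpha+e_y}(q(\cdot,y)).$$
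So it suffices to prove $2\mathcal D_{\alpha+e_y}(g)\ge\mathcal N_{\alpha+e_y}(g)$ for all $g$ and $y$.

We may assume $\sum_x\alpha_xg_x=0$. Put
$$d=\sum_zc_{yz}\alpha_z,\qquad \bar g=\frac1d\sum_zc_{yz}\alpha_zg_z,\qquad s=g_y-\bar g .$$
Then
$$\mathcal D_{\alpha+e_y}(g)\ge\mathcal D_\alpha(g)+ds^2,\qquad \mathcal N_{\alpha+e_y}(g)\le\mathcal N_\alpha(g)+g_y^2 .$$
The form $P=\mathcal D_\alpha-\mathcal N_\alpha$ is nonnegative because $\gamma_1=1$. It satisfies $P(g,1_y)=\alpha_y(ds-g_y)$ and $P(1_y,1_y)\le\alpha_yd$. By Cauchy–Schwarz and $\alpha_y\ge\frac12$,
$$2P(g)\ge(ds-g_y)^2/d .$$
Since $\bar g$ is an average of values of $g$ at sites other than $y$,
$$\mathcal N_\alpha(g)\ge\tfrac12(g_y^2+\bar g^2)\ge g_y\bar g=g_y^2-sg_y .$$
Combining these bounds,
$$2\mathcal D_{\alpha+e_y}(g)-\mathcal N_{\alpha+e_y}(g)\ \ge\ 2P(g)+\mathcal N_\alpha(g)+2ds^2-g_y^2\ \ge\ \frac{3(ds)^2-3(ds)g_y+g_y^2}d\ \ge\ 0 .$$

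### Cases (c) and (d)

Let
$$\mathcal G_x=\sum_{y\ne x}\frac{\mathcal L_{xy}}{t_x-t_y},\qquad \mathfrak r(s)=\sum_x\frac{\alpha_x}{s-t_x}.$$
We use the following result [Il, §3.2 and Theorem 4.4].

> For $1\le l\le k$, the $\mu_k$-orthogonal polynomials of degree $l$ have a basis of joint eigenfunctions of the $\mathcal G_x$. It is indexed by the solutions $\{s_1,\dots,s_l\}$ of the Bethe equations
> $$\sum_{i\ne j}\frac2{s_j-s_i}+\mathfrak r(s_j)=0\qquad(1\le j\le l).$$
> The roots are real and lie in the open intervals between consecutive points $t_x$. The eigenvalue of $\mathcal G_x$ is $-\alpha_x\sum_j1/(t_x-s_j)$.

In case (c), $L_2=\sum_x\beta_x\mathcal G_x$. So the positive eigenvalues of $-L_2$ are
$$\sum_{j=1}^l\sum_x\frac{\alpha_x\beta_x}{t_x-s_j},\qquad l\in\{1,2\}.$$
For $l=1$ the root is a zero of $\mathfrak r$, and we obtain the one-particle eigenvalues.

Take a solution with two roots $s_1<s_2$. Then
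$$\mathfrak r(s_1)=-\mathfrak r(s_2)=\frac2{s_2-s_1}>0 .$$
Between consecutive poles, $\mathfrak r$ decreases from $+\infty$ to $-\infty$. Hence its zero $s$ in the interval containing $s_1$ satisfies $s_1<s<s_2$. The eigenvalue for $\{s_1,s_2\}$ minus the eigenvalue for $\{s\}$ equals $\sum_x\beta_x\sigma_x$, where
$$\sigma_x=\alpha_x\Big(\frac1{t_x-s_1}+\frac1{t_x-s_2}-\frac1{t_x-s}\Big).$$

We have $\sum_x\sigma_x=\mathfrak r(s)-\mathfrak r(s_1)-\mathfrak r(s_2)=0$. No $t_x$ lies in $[s_1,s]$, so $1/(t_x-s_1)<1/(t_x-s)$ for every $x$. Thus $\sigma_x<0$ when $t_x<s_2$. When $t_x>s_2$, we have $1/(t_x-s_2)>1/(t_x-s)$, so $\sigma_x>0$.

Since $c_{xy}\ge0$, the value $\beta_x$ is a nondecreasing function of $t_x$. It follows that $\sum_x\beta_x\sigma_x\ge0$. Every eigenvalue with $l=2$ is therefore at least $\gamma_1$, which proves (c).

A star with centre $o$ and distinct conductances has the form (c): take $t_o=\beta_o=0$, and $t_x=1/c_{ox}$, $\beta_x=1$ at the leaves. Case (d) follows because $\mathrm{gap}_1$ and $\mathrm{gap}_2$ are continuous in the conductances. ∎

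## 7. Proof of Theorem 3

Here $a=\varepsilon N^d$. The eigenvalues of $A$ are $2\varepsilon\sum_{i=1}^d(1-\cos(2\pi\xi_i/N))$, for integer vectors $\xi\in(-N/2,N/2]^d$. Hence
$$\gamma_1\asymp\frac{\varepsilon}{N^2},\qquad K\asymp\frac{N^2}\varepsilon\sum_{\xi\ne0}\frac1{|\xi|^2}\asymp\frac{s_d(N)}\varepsilon .$$
The lower bound follows from (1). So does the upper bound $\mathrm{gap}\le C\varepsilon N^{-2}$, which completes the case $d=1$.

Let $d\ge2$, and let $|z|$ be the graph distance from $z$ to $0$. Take $q(x,y)=g(x-y)$, where $g$ is even and vanishes for $|z|\le1$. Then $q$ vanishes on the diagonal, $R(q)=0$, and $\delta(q)$ is the average $\bar g$ of $g$. The equality case of Proposition 5 and (13) give
$$\mathrm{gap}\le\frac{\mathcal E_2(q)}{\mathrm{Var}_{\mu_2}(q)}\le\frac{2(1+a)}{\bar g^{\,2}}\cdot\frac{\varepsilon}{N^d}\sum_{\text{edges }\{z,z'\}}(g(z)-g(z'))^2 .$$

For $d\ge3$, take $g(z)=1_{|z|>1}$. The edge sum is then $O(1)$. For $d=2$, take $g(z)=\log\max(|z|,1)/\log N$. The edge sum is then $O(1/\log N)$. In both cases $\bar g$ is bounded below by a positive constant, uniformly in $N\ge3$. Therefore
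$$\mathrm{gap}\le C_d\,\frac{\varepsilon(1+\varepsilon N^d)}{s_d(N)},$$
which completes the proof. ∎
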